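\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\kk}{\Bbbk}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\bDR}{\overline{\mathrm{DR}}}
\newcommand{\bHC}{\overline{HC}}
\newcommand{\lau}{(\!(u)\!)}
\newcommand{\pow}{[\![u]\!]}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Cyclic homology and the factorial\\ of the Karoubi operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

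\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ginzburg, the Connes and Hochschild differentials on
noncommutative forms may be traded for the de Rham differential and a
contraction $\imath_\Delta$. We give a short proof that avoids harmonic
decomposition. The $q$-factorial $[n]!$, evaluated at the Karoubi operator
$\ka$, carries one pair of differentials to the other. It is congruent to
$n!$ modulo $1-\ka$, and $1-\ka$ is null-homotopic. These three facts suffice.

The theorem as first stated, with polynomial coefficients, needs a correction.
We prove the periodic form published by Ginzburg and Schedler, together with
the versions for ordinary and negative cyclic homology and for Hochschild
homology.
\end{abstract}

\section{Introduction}
In what follows, $\kk$ is a field of characteristic zero and $A$ is an
associative $\kk$-algebra with $1\neq0$.

\subsection{}
The algebra $\Om$ of noncommutative differential forms on $A$ carries two pairs
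of anticommuting differentials. The first pair, Connes' $B$ and Hochschild's
$b$, defines cyclic homology. The second consists of the de Rham differential
$d$ and the contraction $\imath=\imath_\Delta$ with the double derivation
$\Delta(a)=1\otimes a-a\otimes1$, introduced in \cite{CBEG}. The main theorem
of \cite{G} says that the second pair can take the place of the first.

The proofs in \cite{G}, \cite{GS1} and \cite{GS2} go through the harmonic
decomposition of Cuntz and Quillen \cite{CQ1}. One finds a polynomial equation
for the Karoubi operator $\ka$ and uses it to split the forms into two summands.
One then computes $B$ and $\imath$ on each summand, shows that one summand is
acyclic for two different differentials, and rescales the other by $n!$.

\subsection{The factorial.}
We compare the two pairs directly. Put $[n]=1+\ka+\dots+\ka^{n-1}$. On
$n$-forms, the definitions of $B$ and $\imath$ read
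\[
B=[n+1]\,d,\qquad \imath=[n]\,b .
\]
Hence the operator $F$ that equals $[1][2]\cdots[n]$ on $n$-forms takes
$(d,\imath)$ to $(B,b)$. It is not invertible in general. However, $F\equiv n!$
modulo $1-\ka$, so $1-\ka$ is invertible on the kernel and cokernel of $F$. On
the other hand, $1-\ka$ acts by zero on the homology of both periodic complexes.
This forces $F$ to be a quasi-isomorphism.

The argument uses no decomposition of $\Om$, no equation for $\ka$, and no
acyclicity statement. It also gives the isomorphism by an explicit formula,
with integer coefficients, valid on all forms.

\subsection{The statement to be proved.}
Theorem 5.2.2 of \cite{G} is formulated for the polynomial complex
$(\bom[t],\,d+t\imath)$ of reduced forms. In that form it is false, because this
complex is acyclic for every $A$; see \S\ref{poly}. In the expanded and
published version \cite[Theorem 4.2.2]{GS1}, the variable $t$ is inverted, the
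complex is completed, and the answer is periodic cyclic homology. Ordinary and
negative cyclic homology are treated in \cite{GS2}.

We prove the theorem for all three theories, reduced or not. We also show that
the original statement becomes true in degree $n$ once the forms are truncated
at degree $n$.

\subsection{Earlier work.}
The identities of \S2 are known, and we include their proofs. The operator
$\ka$ and the homotopy formula for $1-\ka$ are due to Karoubi \cite{K}; Cuntz
and Quillen \cite{CQ1} made them the basis of their treatment of $B$. The
formula $\imath=[n]\,b$ and the rescaling by $n!$ on harmonic forms come from
\cite{G}. The relations $d\imath=Bb$ and $\imath d=bB$ are noted in
\cite[\S2.2]{GS2}. Getzler \cite{Ge} develops the parallel between $B$ and
$\imath$ for duplicial modules.

Closest in spirit is the work of Kr\"ahmer and Madden \cite{KM}. They regard
$\Om$ as a module over polynomials in $1-\ka$ and exploit the invertibility of
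$[n]$ at $\ka=1$, but they too proceed by splitting off a generalized eigenspace.
Our contribution is the chain map $F$ and the use of Lemma \ref{cone} in place of
that splitting. The larger, extended de Rham complex is compared with cyclic
homology in \cite{GS2}, \cite{Y} and, according to its abstract, \cite{T}. It
plays no role here.

\subsection{Layout of the paper.}
Section 2 defines the operators. The results are stated in \S3 and proved in
\S4; the proof of the main theorem occupies \S\S\ref{pf1}--\ref{pf2}. Section 5
contains the counterexample to the polynomial statement and a remark on
generality.

\section{Noncommutative differential forms}

\subsection{Four differentials.}
Let $\bar A=A/\kk$. Recall that $\Om^n=A\otimes\bar A^{\otimes n}$ is spanned by
the forms $a_0\,da_1\cdots da_n$, and that $(\Om,d)$ is a DG algebra generated
by $A$ and $dA$. Brackets of forms are graded commutators. We put
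$\DR=\Om/[\Om,\Om]$, and write $\bom$ and $\bDR$ for the quotients of $\Om$ and
$\DR$ by the image of $\kk$.

The operators $b$ and $\imath$ vanish on $\Om^0$. For a homogeneous form $\alpha$
and $\omega=a_0\,da_1\cdots da_n$, one has by definition
\begin{align*}
b(\alpha\,da)&=(-1)^{|\alpha|}\,[\alpha,a],\\
B\omega&=\sum\nolimits_{j=0}^n(-1)^{nj}\,da_j\cdots da_n\,da_0\cdots da_{j-1},\\
\imath\,\omega&=\sum\nolimits_{j=1}^n(-1)^{(j-1)(n-1)}\,
[\,da_{j+1}\cdots da_n\,a_0\,da_1\cdots da_{j-1},\ a_j\,].
\end{align*}
The last line is the reduced contraction of \cite[\S3.3]{G} written out for
$\Delta$, with the overall sign fixed as in \cite[\S2.1]{GS2}. The opposite sign
amounts to replacing $t$ by $-t$.

The only facts about cyclic homology that we quote are the identities needed to
define it \cite[\S2.1]{L}:
\begin{equation}\label{mixed}
b^2=B^2=bB+Bb=0 .
\end{equation}

\subsection{The Karoubi operator.}
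Set $\ka(\alpha\,da)=(-1)^{|\alpha|}\,da\,\alpha$, and let $\ka$ be the identity
on $\Om^0$. We use the notation
\[
T=1-\ka,\qquad [n]=1+\ka+\dots+\ka^{n-1},\qquad [n]!=[1][2]\cdots[n],
\]
where $[0]=0$ and $[0]!=1$.

\begin{lem}\label{ident}
{\sf (i)} One has $db+bd=T$. In particular, $\ka$ commutes with $d$ and $b$.

{\sf (ii)} On $\Om^n$, one has $B=[n+1]\,d$ and $\imath=[n]\,b$.

{\sf (iii)} One has $dB=Bd=0$, $\ b\imath=\imath b=\imath^2=0$, and
$d\imath+\imath d=0$.
\end{lem}

\begin{proof}
(i) Both sides vanish on $\Om^0$. For $\alpha\in\Om^m$, the Leibniz rule gives
\[
db(\alpha\,da)=(-1)^m[d\alpha,a]+\alpha\,da-(-1)^m da\,\alpha,
\qquad bd(\alpha\,da)=-(-1)^m[d\alpha,a].
\]
Add the two equations.

(ii) Iterating the definition of $\ka$, we get, for $0\le i\le n$,
\[
\ka^i\omega=(-1)^{i(n-1)}\,da_{n-i+1}\cdots da_n\,a_0\,da_1\cdots da_{n-i}.
\]
Since $n(n-1)$ is even, $b\ka^{n-j}\omega$ is the $j$-th term of
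$\imath\,\omega$. In the same way, $d\omega,\ka\,d\omega,\dots,\ka^nd\omega$ are
the terms of $B\omega$.

(iii) By (ii), on $\Om^n$ we have $d\imath=[n]\,db=Bb$ and
$\imath d=[n+1]\,bd=bB$, so $d\imath+\imath d=0$ by \eqref{mixed}. The other
relations follow from (ii) and $d^2=b^2=0$.
\end{proof}

\section{Cyclic and Hochschild homology}

\subsection{The main theorem.}
Let $M$ be the quotient of $\Om$ by any graded subspace stable under $d$ and $b$,
for instance $M=\Om$ or $M=\bom$. By Lemma \ref{ident}, the operators $\ka$, $B$
and $\imath$ act on $M$. Define
\[
F:M\to M,\qquad F|_{M^n}=[n]!\,.
\]

Let $t$ have degree $2$ and put $u=t^{-1}$. Write $M\lau$ for the graded space
whose component of degree $m$ is $\prod_{j\in\mathbb Z}M^{m+2j}u^j$, and $M\pow$
for the subspace where $j\ge0$. We consider the four spaces
\begin{equation}\label{four}
M\lau,\qquad M\pow,\qquad M[u^{-1}]:=M\lau/uM\pow,\qquad M=M\pow/uM\pow .
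\end{equation}
Each has two differentials of degree $-1$, namely $b+uB$ and $\imath+ud$. For
$M=\Om$, the homology of $b+uB$ is by definition the periodic cyclic, negative
cyclic, cyclic, and Hochschild homology of $A$, in that order. For $M=\bom$ one
gets the reduced theories.

On $M\lau$, multiplying a differential by $t$ changes neither cycles nor
boundaries. There we may equally well use $B+tb$ and $d+t\imath$.

\begin{thm}\label{main}
{\sf (i)} The map $F:(M\lau,\,d+t\imath)\to(M\lau,\,B+tb)$ is a
quasi-isomorphism. In particular, $(\bom\lau,\,d+t\imath)$ computes the reduced
periodic cyclic homology of $A$.

{\sf (ii)} For each space $X$ in \eqref{four}, the map $F$ induces an isomorphism
\[
H(X,\,\imath+ud)\big/(1-\ka)H(X,\,\imath+ud)\ \iso\ H(X,\,b+uB).
\]
\end{thm}

These isomorphisms are natural in $A$, as $F$ is. For $M=\bom$, part (i) is
\cite[Theorem 4.2.2]{GS1}. Part (ii) corresponds to \cite[Theorem 3.2.1]{GS2},
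where the part of the homology to be divided out is described by means of the
commutators $[d\Om,d\Om]$.

\subsection{Consequences.}
Following Cuntz and Quillen \cite{CQ2}, truncate the forms at degree $n$ by
putting
\[
\bom_{\le n}=\bom^0\oplus\dots\oplus\bom^{n-1}\oplus
\bigl(\bom^n/b\bom^{n+1}\bigr).
\]
This is a quotient of $\Om$ by a subspace stable under $d$ and $b$.

\begin{cor}\label{cor}
For all $n\ge0$, there are natural isomorphisms
\begin{align*}
&{\sf (i)}& \bHC_n(A)&\cong H^n\bigl(\bom_{\le n}[t],\ d+t\imath\bigr),\\
&{\sf (ii)}& HH_n(A)&\cong\Ker\bigl[\imath:\DR^n\to\Om^{n-1}\bigr],\\
&{\sf (iii)}& \bHC_n(A)&\cong\Ker\bigl[\imath:\bDR^n/d\,\bDR^{n-1}\to
\bom^{n-1}/d\,\bom^{n-2}\bigr].
\end{align*}
\end{cor}

Part (i) is the original polynomial statement, with the truncation it requires.
Part (ii) is \cite[Theorem 5.1.1]{G}, and part (iii) is the description of cyclic
homology in \cite[\S3.1]{GS2}.

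\section{Proofs}

\subsection{A lemma on cones.}\label{pf1}
In the following lemma, $T$ is an indeterminate.

\begin{lem}\label{cone}
Let $f:X\to Y$ be a morphism of complexes of $\kk[T]$-modules. Suppose that $T$
acts bijectively on $\Ker f$ and on $\Coker f$, and by zero on $H(Y)$. Then $f$
induces an isomorphism $H(X)/TH(X)\iso H(Y)$.
\end{lem}

\begin{proof}
The cone $C$ of $f$ contains a shift of $\Ker f$ as a subcomplex. The quotient is
the cone of the inclusion $f(X)\subset Y$, so it is quasi-isomorphic to
$\Coker f$. By the five lemma, $T$ is bijective on $H(C)$. Now consider the exact
sequence
\[
H_{m+1}(C)\longrightarrow H_m(X)\xrightarrow{\ f_*\ }H_m(Y)
\longrightarrow H_m(C).
\]
The image of the last arrow is killed by $T$, hence is zero. So $f_*$ is onto.
Its kernel is the image of $H_{m+1}(C)=TH_{m+1}(C)$, so it lies in $TH_m(X)$. It
also contains $TH_m(X)$, because $TH_m(Y)=0$.
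\end{proof}

\subsection{Proof of Theorem \ref{main}.}\label{pf2}
By Lemma \ref{ident}(ii), on $M^n$ we have
\[
Fd=[n+1]!\,d=BF,\qquad F\imath=[n]!\,b=bF .
\]
Thus $F:(X,\imath+ud)\to(X,b+uB)$ is a morphism of complexes. It commutes with
$T=1-\ka$.

The polynomial $[n]!$ takes the value $n!$ at $\ka=1$. So on $M^n$ we may write
$F=n!\,(1-TQ_n)$, where $Q_n$ is a polynomial in $\ka$. Then $Q_n$ is inverse to
$T$ on the kernel and on the cokernel of $F|_{M^n}$. Taking products, we see that
$T$ is bijective on the kernel and cokernel of $F:X\to X$.

Finally, parts (i) and (iii) of Lemma \ref{ident} give
\begin{align*}
(b+uB)\,d+d\,(b+uB)&=T,\\
(\imath+ud)\,b+b\,(\imath+ud)&=uT .
\end{align*}
By the first identity, $T$ acts by zero on $H(X,b+uB)$. Lemma \ref{cone} now
yields part (ii) of the theorem. If $X=M\lau$, then $u$ is invertible, and by the
second identity $T$ acts by zero on $H(X,\imath+ud)$ as well. This proves
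part (i). \qed

\subsection{Proof of Corollary \ref{cor}.}\label{pf3}
(i) For $M=\bom_{\le n}$, the spaces $M[t]$ and $M\lau$ coincide in degrees
$\ge n-1$. By Theorem \ref{main}(i), the right-hand side is therefore the
homology at the middle term of
\[
\bigoplus_{j\ge0}\bom^{n-1-2j}\xrightarrow{\ b+B\ }
\bigl(\bom^n/b\bom^{n+1}\bigr)\oplus\bigoplus_{j\ge1}\bom^{n-2j}
\xrightarrow{\ b+B\ }\bigoplus_{j\ge0}\bom^{n-1-2j}.
\]
This is the definition of $\bHC_n(A)$, with the boundaries coming from
$\bom^{n+1}$ divided out first.

(ii) Put $K=[\Om,\Om]$. Since $A$ and $dA$ generate $\Om$, we have
\[
K=[\Om,A]+[\Om,dA]=b\Om+T\Om=b\Om+db\Om .
\]
Hence $\imath K=0$, by Lemma \ref{ident}(iii). The congruence $[n]\equiv n$
modulo $T$ gives $b\Om=\imath\Om+Tb\Om$. Applying $d$, we get
$db\Om\subset\imath\Om+Tdb\Om$. Thus $K=\imath\Om+TK$. As $T\Om\subset K$, it
follows that
\begin{equation}\label{comm}
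\imath\Om+TZ=K\quad\text{for every subspace }Z\supset K .
\end{equation}
Take $Z=\Ker\imath$. Theorem \ref{main}(ii) for $X=\Om$ gives
$HH_\bullet(A)\cong Z/(\imath\Om+TZ)=Z/K$, as required.

(iii) The complex $(\bom,d)$ is acyclic, since $d$ maps
$\bom^n/d\bom^{n-1}=\bar A^{\otimes(n+1)}$ isomorphically onto
$1\otimes\bar A^{\otimes(n+1)}$. So the $d$-rows of the first-quadrant bicomplex
$\bom[u^{-1}]$ are resolutions of the spaces $\bom^n/d\bom^{n-1}$. Taking the
constant term is therefore a quasi-isomorphism
$(\bom[u^{-1}],\imath+ud)\to(\bom/d\bom,\imath)$, and it commutes with $T$.

Let $Z=\{\omega\in\bom\mid\imath\,\omega\in d\bom\}$. This space contains the
image $\bar K$ of $K$. Theorem \ref{main}(ii) and \eqref{comm} now give
\[
\bHC_\bullet(A)\cong Z/(d\bom+\imath\bom+TZ)=Z/(d\bom+\bar K),
\]
which is the stated kernel. \qed

\section{Further remarks}

\subsection{The polynomial complex.}\label{poly}
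The filtration of $(\bom[t],\,d+t\imath)$ by powers of $t$ is finite in each
degree, and its graded pieces are copies of the acyclic complex $(\bom,d)$. So
this complex is acyclic for every $A$. For the dual numbers
$A=\kk[\eps]/(\eps^2)$, however, $\bHC_0(A)=A/\kk\neq0$.

It does not help to define $\bHC$ as the homology of $(\bom[t],\,B+tb)$, as is
done in \cite[\S5.2]{G}. For the same algebra, the form $\eps\,d\eps$ is killed
by $b$ and $B$, while the coboundaries of degree $1$ are the multiples of
$d\eps$. So that homology is nonzero too. The step that fails in
\cite[\S6.3]{G} is the acyclicity of the non-harmonic summand for $B+tb$, which
requires $t$ to be invertible.

The same form shows that the quotient in Theorem \ref{main}(ii) cannot be omitted
for ordinary cyclic homology. It is a cycle in $(\bom[u^{-1}],\imath+ud)$, and
$\ka(\eps\,d\eps)=-\eps\,d\eps$. The boundaries of degree $1$ lie in
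$(1+\ka)\Om^1+dA=\kk\,d\eps$. So its class is a nonzero element of the image of
$1-\ka$.

\subsection{Generality.}
The argument of \S\ref{pf2} never uses the multiplication of forms. Let $M$ be
any nonnegatively graded module over a $\mathbb Q$-algebra, with square-zero
operators $d$ and $b$ of degrees $1$ and $-1$. Define $\ka$, $B$ and $\imath$ by
the formulas in parts (i) and (ii) of Lemma \ref{ident}. If $bB+Bb=0$, then
Theorem \ref{main} holds for $M$ with the same proof. The proof is also unchanged
if the products defining $M\lau$ are replaced by direct sums.

\end{document}
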